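\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathcal W}
\renewcommand{\d}{{\rm d}}
\newcommand{\oS}{\overline S}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Dense embeddings in transformation groups]{Dense embeddings of groups acting on hyperbolic spaces in groups of diffeomorphisms and homeomorphisms}
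\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-elementary torsion-free hyperbolic group is isomorphic to a dense subgroup of $\Diff_+(\R^n)$, and of the symplectomorphism group of $\R^{2n}$, for all large $n$. We also show that every countable acylindrically hyperbolic group with trivial finite radical embeds densely in the orientation-preserving diffeomorphism group and the mapping class group of the one-ended surface of infinite genus, and in the homeomorphism groups of the Cantor set and the Hilbert cube. All these results follow from one perturbation theorem, in which a proper action is twisted along a sparse family of walls in a hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ always denotes a countable group. A \emph{dense embedding} of $G$ in a topological group is an injective homomorphism with dense image. It is a basic problem to decide which groups embed densely in a given Polish group. Our goal is to solve it for groups acting on hyperbolic spaces and several classical groups of transformations.

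The problem is best understood for the target $\Sym(\N)$, where dense embeddings are the faithful highly transitive actions. Hull and Osin \cite{HO} proved that every countable acylindrically hyperbolic group with trivial finite radical has such an action; for groups acting on trees, see \cite{FLMS}. Many groups acting on trees also embed densely in the automorphism group of the random graph \cite{FMS} and in isometry groups of Urysohn spaces \cite{FLMM}. Dense surface subgroups of Lie groups were constructed in \cite{BGSS}, and questions on dense groups of interval diffeomorphisms are collected in \cite{Akh}.

For the targets considered below, much less seems to be known beyond free groups and special examples, such as Thompson's group $V$ acting on the Cantor set. To our knowledge, the problem for hyperbolic groups was open for each of these targets. One difficulty is that an action on a manifold, unlike a transitive action on a set, is not described by a subgroup. Another is that the generators of a group with relations cannot be perturbed independently. We first introduce the class of groups to which our results apply.

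\subsection{Lim-free groups}
An isometric action of $G$ on a geodesic hyperbolic space $S$ is of \emph{general type} if $G$ contains two loxodromic elements with no common fixed point in $\partial S$. We denote the limit set of the action by $\Lambda\subseteq\partial S$. The following term is due to Rybak \cite{Ryb}.

\begin{defn}\label{def:limfree}
A group $G$ is \emph{lim-free} if it has an action of general type on a geodesic hyperbolic space such that the fixed set in $\Lambda$ of every non-trivial element is nowhere dense in $\Lambda$.
\end{defn}

Here are the main examples.
\begin{enumerate}
\item[(a)] Acylindrically hyperbolic groups with trivial finite radical, that is, with no non-trivial finite normal subgroups. Such a group has a non-elementary cobounded acylindrical action on a hyperbolic space \cite[Theorem 1.2]{Osi}, and the action on the boundary is topologically free by \cite[Proposition 0.3]{AD}. This covers non-elementary torsion-free hyperbolic groups, mapping class groups of closed surfaces of genus at least $3$, and $\mathrm{Out}(F_n)$ for $n\ge3$.
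\item[(b)] Countable subgroups of $\mathrm{PSL}_2(\mathbb C)$, discrete or not, whose action on $\mathbb H^3$ is of general type.
\end{enumerate}

\subsection{Groups of diffeomorphisms}
For an oriented manifold $Y$, let $\Diff_+(Y)$ be the group of orientation-preserving $C^\infty$ diffeomorphisms, with the topology of $C^\infty$ convergence on compact sets. The group $\Symp(\R^{2n})$ of symplectomorphisms of the standard symplectic space carries the same topology. Our first result is the following.

\begin{thm}\label{thm:euclid}
Let $G$ be a lim-free group acting properly on $\R^m$ by orientation-preserving diffeomorphisms. Then, for every $n>m$, the group $G$ embeds densely in $\Diff_+(\R^n)$ and in $\Symp(\R^{2n})$.
\end{thm}

For instance, the fundamental group of a closed orientable surface of genus $g\ge2$ embeds densely in $\Diff_+(\R^3)$. For $g\ge3$, the mapping class group of this surface embeds densely in $\Diff_+(\R^{6g-5})$. The higher rank lattice $\mathrm{PSL}_2(\Z[\sqrt2])$ embeds densely in $\Diff_+(\R^5)$. For hyperbolic groups we obtain a characterization.

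\begin{cor}\label{cor:hyp}
For a virtually torsion-free hyperbolic group $G$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $G$ is non-elementary and has trivial finite radical.
\item[(b)] $G$ embeds densely in $\Diff_+(\R^n)$ for some $n\ge1$.
\item[(c)] $G$ embeds densely in $\Diff_+(\R^n)$ and in $\Symp(\R^{2n})$ for all sufficiently large $n$.
\end{enumerate}
\end{cor}

In particular, every non-elementary torsion-free hyperbolic group has a faithful smooth action on some $\R^n$ that is minimal on $k$-tuples of distinct points for every $k$. This applies to groups with property (T), and to the non-residually finite hyperbolic group of \cite{OAI}.

Theorem~\ref{thm:euclid} needs some hypothesis of finite-dimensionality. Indeed, the group $\big(\bigoplus_{\N}\Z/2\big)*\Z$ is lim-free, but by Smith theory it has no faithful smooth action on any $\R^n$. No such hypothesis is needed if we allow the manifold to have infinite topology, and then dimension two suffices. Let $\LL$ be the \emph{Loch Ness monster}, the orientable surface without boundary that has infinite genus and one end. Let $\Map(\LL)$ be its mapping class group, with the usual Polish topology.

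\begin{thm}\label{thm:loch}
Every lim-free group embeds densely in $\Diff_+(\LL)$ and in $\Map(\LL)$.
\end{thm}

Every countable group embeds in $\Map(\LL)$ by a theorem of Aougab, Patel and Vlamis \cite{APV} (see also \cite{KS}), but these embeddings have discrete image. Dense subgroups of $\Map(\LL)$ generated by two elements and by three involutions were found in \cite{ABGPY1} and \cite{ABGPY2}. Theorem~\ref{thm:loch} allows one to prescribe the isomorphism type. For example, taking $G=\Z/2*\Z/3$ shows that $\Map(\LL)$ is topologically generated by an element of order $2$ and an element of order $3$.

\subsection{Infinite powers}
The same method applies to objects made of infinitely many identical pieces.

\begin{thm}\label{thm:powers}
Every lim-free group embeds densely in each of the following Polish groups.
\begin{enumerate}
\item[(a)] $\Homeo(X^{\N})$, where $X$ is any compact metrizable space with at least two points. This includes the homeomorphism groups of the Cantor set and of the Hilbert cube.
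\item[(b)] $\Aut(F_\infty)$, where $F_\infty$ is the free group of countably infinite rank.
\item[(c)] $\Aut(\mathcal R)$, where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor.
\end{enumerate}
\end{thm}

The topologies here are those of uniform convergence, pointwise convergence, and pointwise convergence in the trace norm $\|\cdot\|_2$, respectively. For the Cantor set, density means that $G$ acts transitively on the ordered partitions into $k$ non-empty clopen sets, for every $k$.

We add two remarks. First, in all three theorems we prove more: every non-trivial normal subgroup of $G$ has dense image. Second, our method does not apply to closed manifolds, and we do not know whether every non-elementary torsion-free hyperbolic group embeds densely in the group of orientation-preserving homeomorphisms of some sphere.

\subsection{Twisting along walls}
The three theorems are special cases of Theorem~\ref{thm:main}, which says that an action with suitable locality properties can be perturbed so as to approximate any prescribed compactly supported maps. We attach such maps, equivariantly, to walls in $S$. Walls whose maps have intersecting supports are required to be far apart. We then compose the action of $g\in G$ with the maps attached to all the walls that separate a basepoint $o$ from $go$. There may be infinitely many such walls, but only finitely many of them affect a given compact set.

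The construction is of the same kind as bending along a lamination \cite{EM}, and as the homomorphism from a special cube complex group to a right-angled Artin group \cite{HW}. As in \cite{HO,FLMS}, we satisfy countably many requirements one at a time. To add a new orbit of walls, we need a direction in $S$ that is transverse to everything constructed so far. The technique of prescribing finite pieces of data independently by moving in a transverse direction is used for convex cocompact subgroups by Abbott and Hull \cite{AH} and by Hull, Minasyan and Osin \cite{HMO}. Their existence results for transverse elements concern subgroups and WPD actions. We obtain the version needed here by a dimension estimate.

\subsection{Organization of the paper}
Section~\ref{sec:back} collects the facts about hyperbolic spaces that we use. The twisted actions are defined in Section~\ref{sec:gates}. In Section~\ref{sec:trans} we find transverse directions and prove the perturbation theorem. Theorems~\ref{thm:euclid} and~\ref{thm:loch} and Corollary~\ref{cor:hyp} are deduced in Section~\ref{sec:mfd}, and Theorem~\ref{thm:powers} in Section~\ref{sec:powers}.

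\section{Background}\label{sec:back}

\subsection{Hyperbolic geometry}
Let $(S,\d)$ be a geodesic hyperbolic space, not necessarily proper, with a basepoint $o$. The space $\oS=S\cup\partial S$ is metrizable, $S$ is dense in it, and isometries of $S$ extend to homeomorphisms of $\oS$. Closures are always taken in $\oS$. We write $(x|y)$ for the Gromov product at $o$, extended to $\oS$ in the usual way. We fix $\delta\ge0$ such that geodesic triangles are $\delta$-slim and the following standard facts hold (see \cite[Chapter III.H]{BH} and \cite[Chapter 3]{DSU}).
\begin{enumerate}
\item[(H1)] $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z\in\oS$.
\item[(H2)] $(x|y)\le \d(o,[x,y])\le (x|y)+\delta$ for every geodesic $[x,y]$ in $S$.
\item[(H3)] $(x|y)\le\d(o,x)$ and $|(x|y)-(x'|y)|\le\d(x,x')$ for $x,x'\in S$ and $y\in\oS$.
\item[(H4)] The sets $\{x\in\oS\mid (x|\xi)>r\}$, $r\ge0$, form a basis of neighborhoods of $\xi\in\partial S$.
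\end{enumerate}

For $A\subseteq S$, let $\hull(A)\supseteq A$ be the union of all geodesics with endpoints in $A$. Put
\[
\gap(A,A')=\d\big(\hull(A),\hull(A')\big).
\]
This quantity is invariant under isometries, and it does not decrease when $A$ and $A'$ are replaced by subsets.

\begin{lem}\label{lem:gap}
Let $A\subseteq S$ and $\xi\in\partial S\setminus\overline A$. For every $\Delta\ge0$ there is an open neighborhood $O$ of $\xi$ such that $\gap(A,O\cap S)\ge\Delta$.
\end{lem}

\begin{proof}
By (H4), there is $r$ such that $(a|\xi)\le r$ for all $a\in A$. Let $x\in[a,a']$, where $a,a'\in A$. By slimness, we may assume that $x$ is $\delta$-close to $[o,a]$. Then $(x|a)\ge\d(o,x)-2\delta\ge(x|\xi)-2\delta$ by (H3), so (H1) gives $(x|\xi)\le r+3\delta$.

Choose $O$ so that $(u|\xi)\ge t$ for all $u\in O$, where $t=r+5\delta+\Delta$. Let $y\in[u,u']$, where $u,u'\in O\cap S$. The triangle inequality and (H1) give $(y|u)\ge(u|u')\ge t-\delta$, whence $(y|\xi)\ge t-2\delta$. Now $\d(x,y)\ge\Delta$ by (H3).
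\end{proof}

In particular, distinct points of $\partial S$ have neighborhoods whose intersections with $S$ have arbitrarily large gap.

\subsection{Limit sets and walls}
From now on $G$ is a lim-free group, and we fix an action on $S$ as in Definition~\ref{def:limfree}. We use the following properties of actions of general type (see \cite[Theorem 2.9 and Section 3]{Ham} and \cite[Chapters 6, 7 and 10]{DSU}). The second one follows from the density of the pairs of fixed points of loxodromic elements in $\Lambda\times\Lambda$, together with their north-south dynamics.
\begin{enumerate}
\item[(G1)] $\Lambda$ is infinite and has no isolated points.
\item[(G2)] If $U,V\subseteq\oS$ are open sets meeting $\Lambda$, then $k(\oS\setminus V)\subseteq U$ for some $k\in G$.
\item[(G3)] $G$ contains a free subgroup of rank $2$ whose orbit map to $S$ is a quasi-isometric embedding.
\end{enumerate}

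\begin{lem}\label{lem:normal}
Let $N$ be a non-trivial normal subgroup of $G$, and let $U,V\subseteq\oS$ be open sets meeting $\Lambda$. Then $g(\oS\setminus V)\subseteq U$ for infinitely many $g\in N$.
\end{lem}

\begin{proof}
Let $E\subseteq G$ be finite. By (G1), we can shrink $U$ and $V$ so that $U\cap V=\emptyset$, $o\notin V$ and $U\cap Eo=\emptyset$. Take $h\in N\setminus\{1\}$. Since $h$ moves some point of $\Lambda$, there is an open set $W$ meeting $\Lambda$ with $hW\cap W=\emptyset$. Choose $k$ with $k(\oS\setminus V)\subseteq W$. Then $h_V=k^{-1}hk\in N$ maps $\oS\setminus V$ into $k^{-1}(\oS\setminus W)\subseteq V$. Define $h_U$ in the same way. The element $g=h_Uh_V$ maps $\oS\setminus V$ into $U$. As $go\in U$, we have $g\notin E$.
\end{proof}

Note that, as a consequence, $G$ has trivial finite radical.

\begin{defn}
A \emph{wall} is a partition of $S$ into two non-empty sets $H$ and $S\setminus H$, called its \emph{sides}, such that the \emph{frontier} $\Lambda\cap\overline H\cap\overline{S\setminus H}$ is nowhere dense in $\Lambda$.
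\end{defn}

\begin{lem}\label{lem:wall}
Every point $\xi\in\Lambda$ has arbitrarily small open neighborhoods $O$ such that $O\cap S$ is a side of a wall.
\end{lem}

\begin{proof}
Fix a compatible metric on $\oS$, and let $O$ be the open ball of a small radius $r$ around $\xi$. The frontier defined by $O\cap S$ is closed and lies in the sphere of radius $r$. These spheres are pairwise disjoint. Moreover, $\Lambda$ is separable, because it lies in the closure of the countable set $Go$. Hence the frontier has empty interior in $\Lambda$ for all but countably many $r$.
\end{proof}

The next lemma is a form of the well-known fact that $\Lambda$ has positive Hausdorff dimension.

\begin{lem}\label{lem:dim}
There are constants $\theta\in[1/2,1)$ and $c>0$ with the following property. If $A_1,\dots,A_k$ are non-empty subsets of $S$ whose closures cover $\Lambda$, then
\[
\sum_{i=1}^k\theta^{\,\d(o,\hull(A_i))}\ge c.
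\]
\end{lem}

\begin{proof}
Let $a,b$ be a basis of a subgroup as in (G3). Infinite positive words in $a,b$ define a map $\iota\colon\{a,b\}^\N\to\Lambda$. By (H2) and the stability of quasi-geodesics, there is $\lambda\ge1$ such that
\[
(\iota u|\iota v)\le\lambda|u\wedge v|+\lambda\quad\text{for all } u\ne v,
\]
where $|u\wedge v|$ is the length of the longest common prefix.

Put $r_i=\d(o,\hull(A_i))$. By (H2), we have $(x|y)\ge r_i-\delta$ for $x,y\in A_i$. By (H1) and (H4), it follows that $(\xi|\eta)\ge r_i-3\delta$ for $\xi,\eta\in\overline{A_i}\cap\Lambda$. Thus $\iota^{-1}(\overline{A_i})$ lies in a cylinder whose uniform Bernoulli measure is at most $2^{1-(r_i-3\delta)/\lambda}$. These cylinders cover $\{a,b\}^\N$, so we can take $\theta=2^{-1/\lambda}$ and $c=2^{-1-3\delta/\lambda}$.
\end{proof}

The constants $\theta$ and $c$ remain fixed until the end of Section~\ref{sec:trans}.

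\section{Gates and twisted actions}\label{sec:gates}

\subsection{Local systems}
Let $Y$ be a locally compact, $\sigma$-compact Hausdorff space on which $G$ acts properly by homeomorphisms. Thus $\{h\in G\mid hP\cap P\ne\emptyset\}$ is finite for every compact $P\subseteq Y$.

\begin{defn}\label{def:local}
A \emph{local system} over $Y$ consists of a $G$-set $M$, an equivariant assignment of a compact set $|m|\subseteq Y$ to each $m\in M$, and a subgroup $\Gamma_P\leqslant\Sym(M)$ for each compact $P\subseteq Y$. These must satisfy the following conditions.
\begin{enumerate}
\item[(L1)] $h\Gamma_Ph^{-1}=\Gamma_{hP}$ for all $h\in G$, and $\Gamma_P\leqslant\Gamma_Q$ whenever $P\subseteq Q$.
\item[(L2)] If $\gamma\in\Gamma_P$ and $m\in M$, then $|\gamma m|\subseteq|m|\cup P$. If, moreover, $|m|\cap P=\emptyset$, then $\gamma m=m$.
\item[(L3)] $\Gamma_P$ and $\Gamma_Q$ commute whenever $P\cap Q=\emptyset$.
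\end{enumerate}
We write $M_P=\{m\in M\mid |m|\subseteq P\}$ and $\Gamma=\bigcup_P\Gamma_P$.
\end{defn}

The basic example is a manifold $M=Y$, where $|m|=\{m\}$ and $\Gamma_P$ consists of the diffeomorphisms that are the identity outside $P$. Note that $\Gamma_P$ always preserves $M_P$, by (L2).

We will also need to move $gP$ back to $P$ by a map whose support has few translates meeting it.

\begin{defn}\label{def:exch}
A local system has the \emph{exchange property} if for every compact $P\subseteq Y$ there is a finite set $F=F^{-1}\subseteq G$, containing $1$, with the following property. For all but finitely many $g\in G$, there are a compact set $R\supseteq P\cup gP$ and an element $\tau\in\Gamma_R$ such that $\tau(gm)=m$ for all $m\in M_P$, and
\begin{align}
\{h\in G\mid hR\cap P\ne\emptyset\}&\subseteq F\cup Fg^{-1},\label{eq:ex1}\\
\{h\in G\mid hR\cap R\ne\emptyset\}&\subseteq F\cup gF\cup Fg^{-1}\cup gFg^{-1}.\label{eq:ex2}
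\end{align}
\end{defn}

Observe that \eqref{eq:ex1} and \eqref{eq:ex2} hold for $R=P\cup gP$ and $F=\{h\mid hP\cap P\ne\emptyset\}$ if $P\ne\emptyset$.

\subsection{Sparse systems of gates}
Fix a local system. A \emph{gate system} is a finite, possibly empty, list of triples $(H_i,R_i,\gamma_i)$, $i=1,\dots,n$. Here $H_i$ is a side of a wall, $R_i\subseteq Y$ is compact, and $\gamma_i\in\Gamma_{R_i}$.

The \emph{gates} of the system are the pairs $w=(h,i)\in G\times\{1,\dots,n\}$. The gate $w$ has \emph{support} $R_w=hR_i$ and \emph{sides} $hH_i$ and $h(S\setminus H_i)$. For $x\in S$, let $V_w(x)$ be the side containing $x$, and put
\[
\gamma_w(x)=\begin{cases}h\gamma_ih^{-1}&\text{if }x\in hH_i,\\ h\gamma_i^{-1}h^{-1}&\text{otherwise.}\end{cases}
\]
Thus $\gamma_w(x)\in\Gamma_{R_w}$. The group $G$ acts on the gates by left multiplication, and all these data are equivariant.

Two distinct gates are \emph{adjacent}, written $w\sim w'$, if their supports intersect. By properness, a compact set meets the supports of only finitely many gates. In particular, each gate is adjacent to finitely many others. Let $\ell(w,w')$ be the maximum of $\gap(V,V')$, where $V$ is a side of $w$ and $V'$ is a side of $w'$.

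\begin{defn}
A gate system is \emph{sparse} if every gate $w$ satisfies
\begin{equation}\label{eq:sparse}
\sum_{w'\sim w}\theta^{\,\ell(w,w')}<\frac12.
\end{equation}
\end{defn}

Sparseness does not depend on the elements $\gamma_i$. Since $\theta\ge1/2$, it implies that $\ell(w,w')>1$ whenever $w\sim w'$.

For the rest of this section we fix a sparse gate system. Given $x,z\in S$, let $\W(x,z)$ be the set of gates that separate $x$ from $z$, i.e., satisfy $V_w(x)\ne V_w(z)$. For $w,w'\in\W(x,z)$ we write
\[
w\prec w'\quad\text{if}\quad w\sim w'\ \text{ and }\ V_w(x)\cap V_{w'}(z)=\emptyset.
\]
Informally, $w$ is crossed before $w'$ on the way from $x$ to $z$. Interchanging $x$ and $z$ reverses this relation.

\begin{lem}\label{lem:order}
If $w,w'\in\W(x,z)$ are adjacent, then exactly one of $w\prec w'$ and $w'\prec w$ holds. If $w\prec w'$, then
\begin{equation}\label{eq:depth}
\d\big(z,\hull(V_w(x))\big)\ge\d\big(z,\hull(V_{w'}(x))\big)+\ell(w,w').
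\end{equation}
\end{lem}

\begin{proof}
Choose sides $V$ of $w$ and $V'$ of $w'$ with $\gap(V,V')=\ell(w,w')>1$. Each of them contains one of the points $x,z$, and they are disjoint. Hence one of the two relations holds. If both held, then $w$ and $w'$ would have the same sides. As $S$ is connected, this would give $\ell(w,w')=0$.

Suppose that $w\prec w'$. Then necessarily $V=V_w(x)$ and $V'=V_{w'}(z)$. Let $p\in\hull(V)$, and parametrize a geodesic from $z$ to $p$ by arc length. Let $t$ be the supremum of the times at which it lies in $V'$. Then $\d(z,p)-t\ge\ell(w,w')$. After time $t$ the geodesic lies in $V_{w'}(x)$, so $t\ge\d(z,V_{w'}(x))$. This proves \eqref{eq:depth}.
\end{proof}

By \eqref{eq:depth}, the relation $\prec$ has no cycles. Moreover, any chain $w_k\prec\dots\prec w_1$ in $\W(x,z)$ satisfies
\begin{equation}\label{eq:chain}
\d(z,x)\ge\d\big(z,\hull(V_{w_k}(x))\big)\ge\sum_{j=1}^{k-1}\ell(w_j,w_{j+1})\ge k-1.
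\end{equation}

\begin{defn}
Let $Q\subseteq Y$ be compact. A chain $w_k\prec\dots\prec w_1$ in $\W(x,z)$, where $k\ge1$, \emph{starts at $Q$} if $R_{w_1}\cap Q\ne\emptyset$. The \emph{cone} $C_Q(x,z)$ is the set of all gates that occur in such chains.
\end{defn}

By \eqref{eq:chain} and the local finiteness of adjacency, every cone is finite.

\subsection{Holonomy}
For a finite set $E$ of gates, define
\[
T_E(x,z)=\prod_{w\in E\cap\W(x,z)}\gamma_w(z)\in\Gamma,
\]
where $w$ stands to the left of $w'$ whenever $w\prec w'$. Such orderings exist because $\prec$ has no cycles. Any two of them differ by transpositions of consecutive gates that are not related by $\prec$. These gates are not adjacent, by Lemma~\ref{lem:order}, so their factors commute by (L3). Hence $T_E(x,z)$ is well defined.

\begin{lem}\label{lem:finite}
Let $E$ be a finite set of gates and let $x,y,z\in S$.
\begin{enumerate}
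\item[(a)] $T_E(x,y)T_E(y,z)=T_E(x,z)$.
\item[(b)] If $E$ contains $C=C_Q(x,z)$, then $T_E(x,z)$ and $T_C(x,z)$ agree on $M_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $E_x$ be the set of gates in $E$ that separate $x$ from both $y$ and $z$. Put $t_x=T_{E_x}(x,y)=T_{E_x}(x,z)$, and define $E_y,E_z,t_y,t_z$ symmetrically. We have $E\cap\W(x,z)=E_x\sqcup E_z$. If $w\in E_x$ and $w'\in E_z$, then $y\in V_{w'}(x)\cap V_w(z)$, so $w'\prec w$ is impossible. We can therefore place all factors from $E_x$ to the left of those from $E_z$. Interchanging $x$ and $z$ inverts the factors and reverses their order, so
\[
T_E(x,z)=t_x\,T_{E_z}(x,z)=t_xt_z^{-1}.
\]
Similarly, $T_E(x,y)=t_xt_y^{-1}$ and $T_E(y,z)=t_yt_z^{-1}$.

(b) Apply the factors of $T_E(x,z)$ to $m\in M_Q$, from right to left. We show by induction that the factors coming from $E\setminus C$ have no effect. Suppose that $w\notin C$ is the next gate, and let $m'$ be the current element. By the inductive hypothesis and (L2), the set $|m'|$ lies in the union of $Q$ and the supports of the gates of $C$ that have already been applied. We have $R_w\cap Q=\emptyset$, since $w\notin C$. If $R_w$ met the support of an already applied gate $w'\in C$, then $w\prec w'$ by Lemma~\ref{lem:order}, and again $w\in C$. Thus $R_w\cap|m'|=\emptyset$, and $\gamma_w(z)$ fixes $m'$.
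\end{proof}

By part (b), for each $m\in M$ the element $T_E(x,z)m$ is the same for all sufficiently large finite sets $E$. We denote it by $T(x,z)m$. Part (a) and equivariance give
\begin{equation}\label{eq:cocycle}
T(x,y)T(y,z)=T(x,z),\qquad T(x,x)=\mathrm{id},\qquad hT(x,z)h^{-1}=T(hx,hz).
\end{equation}
In particular, $T(x,z)$ is a permutation of $M$. It follows from \eqref{eq:cocycle} that
\begin{equation}\label{eq:rho}
\rho(h)=T(o,ho)\,h=h\,T(h^{-1}o,o)
\end{equation}
defines a homomorphism $\rho\colon G\to\Sym(M)$. We call it the \emph{twisted action} of the gate system. For the empty system it is the original action. By Lemma~\ref{lem:finite}(b), on each set $M_Q$ the map $\rho(h)$ agrees with $\gamma h$ for some $\gamma\in\Gamma$.

\section{Transverse directions and the perturbation theorem}\label{sec:trans}

As $x$ tends to infinity in $S$, the cone $C_Q(x,o)$ may grow without bound. The next lemma gives an open set of directions in which this does not happen.

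\begin{lem}\label{lem:trans}
For every sparse gate system and every compact $Q\subseteq Y$, there is an open set $O\subseteq\oS$ meeting $\Lambda$ such that $\bigcup_{x\in O\cap S}C_Q(x,o)$ is finite.
\end{lem}

\begin{proof}
Let $\nu$ be the number of gates whose supports meet $Q$. Choose $k$ so that $\nu 2^{1-k}<c$. Let $\mathcal P$ be the set of sequences $p=(w_1,\dots,w_k)$ such that, for some $x\in S$, we have a chain $w_k\prec\dots\prec w_1$ in $\W(x,o)$ starting at $Q$. The set $\mathcal P$ is finite. For $p\in\mathcal P$, let $A_p$ be the side of $w_k$ that does not contain $o$. By \eqref{eq:chain} and \eqref{eq:sparse},
\[
\sum_{p\in\mathcal P}\theta^{\,\d(o,\hull(A_p))}\le\sum_{p\in\mathcal P}\ \prod_{j=1}^{k-1}\theta^{\,\ell(w_j,w_{j+1})}\le\nu2^{1-k}<c.
\]
By Lemma~\ref{lem:dim}, the open set $O=\oS\setminus\bigcup_{p\in\mathcal P}\overline{A_p}$ meets $\Lambda$.

If $x\in O\cap S$, then every chain in $\W(x,o)$ starting at $Q$ has fewer than $k$ terms. Otherwise its first $k$ terms would form a sequence $p\in\mathcal P$ with $x\in A_p$. Hence $C_Q(x,o)$ consists of gates that can be reached in fewer than $k$ adjacency steps from a gate whose support meets $Q$. There are finitely many such gates.
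\end{proof}

The following proposition is the inductive step of our construction.

\begin{prop}\label{prop:step}
Consider a local system with the exchange property, and a sparse gate system with twisted action $\rho$. Let $Q\subseteq Y$ be compact, $\sigma\in\Gamma_Q$, $B\subseteq G$ finite, and $N$ a non-trivial normal subgroup of $G$. Then we can add one triple to obtain a sparse gate system whose twisted action $\rho'$ has the following properties.
\begin{enumerate}
\item[(a)] $\rho'(h)=\rho(h)$ on $M_Q$ for all $h\in B$.
\item[(b)] $\rho'(g)=\sigma$ on $M_Q$ for some $g\in N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(H_i,R_i,\gamma_i)$, $1\le i\le n$, be the given triples. We call their gates \emph{old}. Primes will refer to the enlarged system.

\smallskip
\emph{Step 1: the new wall.} Let $O$ be given by Lemma~\ref{lem:trans}, and put $Z=B^{-1}o\cup\{o\}$. Choose a compact set $P\subseteq Y$ containing $Q$, the sets $R_1,\dots,R_n$, and the supports of all gates in the cones $C_Q(x,o)$ with $x\in(O\cap S)\cup Z$. Let $F$ be the finite set provided for $P$ by the exchange property.

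There are finitely many orbits of old gates, so the sums in \eqref{eq:sparse} are bounded by some $s<1/2$, with $s\ge0$. Choose $\Delta\ge1$ such that
\begin{equation}\label{eq:Delta}
s+(2n+4)|F|\,\theta^{\Delta}<1/2.
\end{equation}

The following subsets of $\Lambda$ are nowhere dense: fixed sets of non-trivial elements, frontiers of walls, and finite sets. Hence we can choose $\xi^+,\xi^-\in O\cap\Lambda$ with two properties. The $2|F|$ points $f\xi^\pm$, $f\in F$, are pairwise distinct, and neither $\xi^+$ nor $\xi^-$ lies in the frontier of an old gate $(f,i)$ with $f\in F$. By Lemma~\ref{lem:gap}, there are open neighborhoods $O^\pm$ of $\xi^\pm$ such that the sets $A^\pm=O^\pm\cap S$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] Any two of the $2|F|$ sets $fA^\pm$, $f\in F$, have gap at least $\Delta$.
\item[(ii)] For $f\in F$ and $1\le i\le n$, each of $A^+$ and $A^-$ has gap at least $\Delta$ with some side of the gate $(f,i)$.
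\item[(iii)] The sets $fA^\pm$, $f\in F$, do not meet $Z$.
\item[(iv)] Every point of $S$ at distance less than $1$ from $A^+\cup A^-$ lies in $O$.
\end{enumerate}
By Lemma~\ref{lem:wall}, we may also assume that $H=A^+$ is a side of a wall.

By Lemma~\ref{lem:normal}, there is $g\in N$ with $g(\oS\setminus O^-)\subseteq O^+$ that lies outside the finite exceptional set of Definition~\ref{def:exch}. Then
\[
H^-:=g^{-1}(S\setminus H)\subseteq A^-.
\]
Let $R$ and $\tau$ be given by the exchange property for $P$ and $g$. We add the triple $(H,R,\gamma)$, where $\gamma\in\Gamma_R$ will be chosen in Step 4. The \emph{new} gate $(h,n+1)$ has support $hR$ and sides $hA^+$ and $hgH^-\subseteq hgA^-$. Put $w_0=(1,n+1)$.

\smallskip
\emph{Step 2: the enlarged system is sparse.} We claim that $\ell(w_0,w)\ge\Delta$ for every gate $w$ adjacent to $w_0$.

Suppose first that $w=(h,n+1)$ is new, so that $h\ne1$. By \eqref{eq:ex2}, one of the following cases occurs, with $f\in F$.
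\[
\begin{array}{l|l|l}
h & \text{set containing a side of }w_0 & \text{set containing a side of }w\\ \hline
f,\quad f\ne1 & A^+ & fA^+\\
gf & gA^- & gfA^+\\
fg^{-1} & A^+ & fA^-\\
gfg^{-1},\quad f\ne1 & gA^- & gfA^-
\end{array}
\]
In each row the two sets have gap at least $\Delta$, by (i).

Now suppose that $w=(h,i)$ is old. Since $R_i\subseteq P$, we have $h^{-1}R\cap P\ne\emptyset$. Hence $h\in F\cup gF$ by \eqref{eq:ex1}. If $h=f\in F$, we apply (ii) to $A^+$. If $h=gf$, we apply (ii) to $A^-$ and translate by $g$. This proves the claim.

The same argument shows that $w_0$ has at most $(2n+4)|F|$ neighbors, and that an old gate has at most $2|F|$ new neighbors. By equivariance and \eqref{eq:Delta}, the enlarged system is sparse.

\smallskip
\emph{Step 3: points at which nothing changes.} Call a point $x\in(O\cap S)\cup Z$ \emph{clear} if it lies in none of the sets $fH$, $fH^-$ with $f\in F$. We claim that
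\begin{equation}\label{eq:clear}
C'_Q(x,o)=C_Q(x,o)\quad\text{for every clear point }x.
\end{equation}

By \eqref{eq:ex1}, a new gate whose support meets $P$ is of the form $(f,n+1)$ or $(fg^{-1},n+1)$ with $f\in F$. Thus it has $fH$ or $fH^-$ as a side. By (iii), this side does not contain $o$, so the gate does not separate $o$ from a clear point $x$.

Suppose that a chain $w_k\prec\dots\prec w_1$ in $\W'(x,o)$ starts at $Q$ and contains a new gate. Let $w_j$ be the new gate with the least index. Its support meets either $Q$ or the support of $w_{j-1}\in C_Q(x,o)$. In both cases it meets $P$, which is a contradiction. This proves \eqref{eq:clear}.

By Lemma~\ref{lem:finite}(b), if $x$ is clear, then $T'(x,o)$ and $T(x,o)$ both agree on $M_Q$ with $T_{C_Q(x,o)}(x,o)$. The latter element belongs to $\Gamma_P$ and does not depend on $\gamma$. All points of $Z$ are clear by (iii). Therefore (a) follows from \eqref{eq:rho}, for any choice of $\gamma$.

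\smallskip
\emph{Step 4: the choice of $\gamma$.} As $S$ is connected, there are points $u\in S\setminus H$ and $v\in H$ with $\d(u,v)<1$. The point $u$ is not in $H$, and it is at distance less than $1$ from $A^+$. So $u$ is clear by (i) and (iv). Likewise, $g^{-1}v$ is not in $H^-$, and it is at distance less than $1$ from $g^{-1}u\in A^-$. So $g^{-1}v$ is clear as well. By Step 3, there are $a,b\in\Gamma_P$, independent of $\gamma$, such that
\begin{equation}\label{eq:ab}
T'(u,o)=a\quad\text{and}\quad T'(g^{-1}v,o)=b\quad\text{on }M_Q.
\end{equation}
We define
\[
\gamma=a\sigma b^{-1}\tau\in\Gamma_R.
\]

Since $\d(u,v)<1$, no two gates of $\W'(u,v)$ are adjacent, by \eqref{eq:chain}. We have $w_0\in\W'(u,v)$, and any other gate whose support meets $gP\subseteq R$ is adjacent to $w_0$. Hence $C'_{gP}(u,v)\subseteq\{w_0\}$, and so
\begin{equation}\label{eq:cross}
T'(u,v)=\gamma\quad\text{on }M_{gP}.
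\end{equation}

Let $m\in M_Q$. Then $bm\in M_P$, so $gbm\in M_{gP}$ and $\tau gbm=bm$. Using \eqref{eq:cocycle}, \eqref{eq:ab} and \eqref{eq:cross}, we obtain
\begin{align*}
\rho'(g)m&=T'(o,u)\,T'(u,v)\,g\,T'(g^{-1}v,o)\,m\\
&=T'(o,u)\,\gamma gbm=T'(o,u)\,a\sigma m.
\end{align*}
Finally, $\sigma m\in M_Q$, so $a\sigma m=T'(u,o)\sigma m$ by \eqref{eq:ab}. Thus $\rho'(g)m=\sigma m$, which proves (b).
\end{proof}

We can now prove the perturbation theorem.

\begin{thm}\label{thm:main}
Let $G$ be a lim-free group, and consider a local system with the exchange property. Let $\Sigma\subseteq\Gamma$ be a non-empty countable set, $B_0\subseteq G$ a finite set, and $Q_0\subseteq Y$ a compact set. Then there is a homomorphism $\rho\colon G\to\Sym(M)$ with the following properties.
\begin{enumerate}
\item[(a)] For every $h\in G$ and every compact $Q\subseteq Y$, there is $\gamma\in\Gamma$ such that $\rho(h)=\gamma h$ on $M_Q$.
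\item[(b)] For every non-trivial normal subgroup $N$ of $G$, every $\sigma\in\Sigma$ and every compact $Q\subseteq Y$, there is $g\in N$ such that $\rho(g)=\sigma$ on $M_Q$.
\item[(c)] $\rho(h)=h$ on $M_{Q_0}$ for all $h\in B_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\sigma_k,h_k)_{k\ge1}$ be a sequence in which every element of $\Sigma\times(G\setminus\{1\})$ occurs infinitely often. Choose compact sets $Q_0\subseteq Q_1\subseteq\cdots$ such that $\sigma_k\in\Gamma_{Q_k}$ and every compact subset of $Y$ lies in some $Q_k$.

We start with the empty gate system, whose twisted action $\rho_0$ is the original one. At stage $k\ge1$ we apply Proposition~\ref{prop:step} to $Q_k$, $\sigma_k$, the normal closure of $h_k$, and the set
\[
B_k=B_0\cup\{1,h_1,\dots,h_k,g_1,\dots,g_{k-1}\}.
\]
This produces an action $\rho_k$ and an element $g_k$ of the normal closure of $h_k$. On $M_{Q_k}$ we have $\rho_k(h)=\rho_{k-1}(h)$ for $h\in B_k$, and $\rho_k(g_k)=\sigma_k$.

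For every $h\in G$ and every compact $Q$, the restrictions of $\rho_k(h)$ to $M_Q$ are eventually constant. Let $\rho(h)$ be the pointwise limit. The identities $\rho_k(hh')m=\rho_k(h)\rho_k(h')m$ and $\rho_k(1)=\mathrm{id}$ pass to the limit, so $\rho$ is an action on $M$. Property (a) holds because it holds for every twisted action. Since $g_k\in B_j$ for all $j>k$, we have $\rho(g_k)=\sigma_k$ on $M_{Q_k}$, and this gives (b). Property (c) is preserved at every stage.
\end{proof}

\begin{rem}\label{rem:use}
We will always use Theorem~\ref{thm:main} in the following way. There is a non-trivial Polish group $\mathbf T$ in which $\Gamma$, or a subgroup of $\Gamma$, is dense. We take for $\Sigma$ a countable dense subset of that subgroup. Property (a) shows that $\rho$ takes values in $\mathbf T$. Elements of $\mathbf T$ that agree with $\sigma$ on the sets $M_Q$, for larger and larger $Q$, converge to $\sigma$. So (b) shows that every non-trivial normal subgroup of $G$ has dense image. In particular, the kernel of $\rho$ is trivial.
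\end{rem}

\section{Actions on manifolds}\label{sec:mfd}

\subsection{The exchange property}
Let $Y$ be a connected oriented smooth manifold without boundary, of dimension $n\ge2$. Suppose that $G$ acts on $Y$ properly by orientation-preserving diffeomorphisms. We consider the local system in which $M=Y$, $|m|=\{m\}$, and $\Gamma_P$ is the group of diffeomorphisms that are the identity outside $P$.

We use the disc theorem in the following form \cite{Pal}, \cite[Chapter 8, Section 3]{Hir}. Any two orientation-preserving embeddings of a finite disjoint union of closed $n$-discs in a connected oriented $n$-manifold without boundary, $n\ge2$, differ by a compactly supported diffeomorphism.

\begin{lem}\label{lem:exch}
Assume the following two conditions.
\begin{enumerate}
\item[(M1)] Every compact subset of $Y$ lies in the interior of a compact connected $n$-dimensional submanifold whose boundary is diffeomorphic to the standard sphere.
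\item[(M2)] Every compact subset of $Y$ lies in a compact connected set $K$ with the following property. For each $g\ne1$ there is a path $\beta\colon[0,1]\to Y$ from $K$ to $gK$ such that the set $\beta^\circ=\beta((0,1))$ is disjoint from $GK$ and from $h\beta^\circ$ for all $h\ne1$.
\end{enumerate}
Then the exchange property holds. Moreover, $\tau$ can be chosen so that $\tau g$ is the identity on a neighborhood of $P$.
\end{lem}

\begin{proof}
Given $P$, choose a submanifold $D$ as in (M1), and then $K\supseteq D$ as in (M2). Put $F=\{h\mid hK\cap K\ne\emptyset\}$. Let $g\notin F$, and let $\beta$ be the corresponding path. The set $R_0=K\cup\beta^\circ\cup gK$ is compact and connected. By (M2),
\begin{align*}
hR_0\cap P&\subseteq h(K\cup gK)\cap K&&\text{for all }h\in G,\\
hR_0\cap R_0&\subseteq h(K\cup gK)\cap(K\cup gK)&&\text{for all }h\ne1.
\end{align*}
Hence $R_0$ satisfies \eqref{eq:ex1} and \eqref{eq:ex2}.

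Take a decreasing sequence of compact neighborhoods of $R_0$ with intersection $R_0$. The corresponding sets on the left-hand sides of \eqref{eq:ex1} and \eqref{eq:ex2} are finite, by properness. By compactness, they decrease to the sets defined by $R_0$. So some compact neighborhood $R$ of $R_0$ satisfies both inclusions. Let $U$ be the component of the interior of $R$ that contains $R_0$.

The submanifolds $D$ and $gD$ of $U$ are disjoint and have connected boundaries. Remove their interiors and cap off the two boundary spheres with discs, using $g$ to match the attaching maps. The result is a connected oriented manifold $U'$. Enlarging the two discs by thin collars, we obtain disjoint orientation-preserving embeddings $e_0,e_1$ of a closed disc in $U'$ such that $e_1=g\circ e_0$ on the collar.

By the disc theorem, there is a compactly supported diffeomorphism $\tau'$ of $U'$ with $\tau'e_0=e_1$ and $\tau'e_1=e_0$. Define $\tau$ to be $g$ on $D$, $g^{-1}$ on $gD$, $\tau'$ on the rest of $U$, and the identity outside $U$. These definitions match along the collars. Thus $\tau\in\Gamma_R$, and $\tau g$ is the identity on $D$.
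\end{proof}

\subsection{Euclidean spaces}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Extend the given action to $\R^{n-1}$ and to $Y=\R^{n-1}\times\R$, letting $G$ act trivially on the extra coordinates. The action on $\R^{n-1}$ is faithful, because its kernel is a finite normal subgroup. Also $n-1\ge m\ge2$, since $G$ is not virtually cyclic. Round balls give (M1). We verify (M2).

A non-trivial element with a fixed point in $\R^{n-1}$ has finite order. Near that point it is conjugate to a non-trivial element of $\mathrm{SO}(n-1)$. So its fixed set is a closed submanifold of codimension at least $2$. By properness, these fixed sets form a locally finite family. Hence the set $\Omega\subseteq\R^{n-1}$ of points with trivial stabilizer is open, non-empty and connected. Fix $q\in\Omega$. The orbit $Gq$ is closed and discrete. So, for each $g\ne1$, there is a path $\alpha\colon[0,1]\to\Omega$ from $q$ to $gq$ such that $\alpha(t)\notin Gq$ for $0<t<1$.

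Let $K=D\times[-r,r]$, where $r$ is large and $D$ is a large closed ball containing $q$. Let $\beta$ be the vertical segment from $(q,r)$ to $(q,r+1)$, followed by the path $t\mapsto(\alpha(t),r+1-t)$. It ends at $(gq,r)\in gK$. All points of $\beta^\circ$ have last coordinate greater than $r$, so $\beta^\circ\cap GK=\emptyset$. Distinct points of $\beta^\circ$ lie in distinct orbits, and they all have trivial stabilizers. Thus $h\beta^\circ\cap\beta^\circ=\emptyset$ for $h\ne1$, and (M2) holds.

By Lemma~\ref{lem:exch}, we can apply Theorem~\ref{thm:main}. By part (a) of that theorem, each $\rho(h)$ is a bijection that is locally an orientation-preserving diffeomorphism. So $\rho(h)\in\Diff_+(\R^n)$. By the disc theorem, every element of $\Diff_+(\R^n)$ agrees on any given ball with a compactly supported diffeomorphism. Thus $\Gamma$ is dense in $\Diff_+(\R^n)$, and Remark~\ref{rem:use} gives the first assertion.

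For the second assertion, let $M=T^*Y=\R^{2n}$, with projection $\pi\colon M\to Y$. Let $G$ act on $M$ by cotangent lifts. Put $|m|=\{\pi(m)\}$, and let $\Gamma_P$ be the group of symplectomorphisms that are the identity outside $\pi^{-1}(P)$. This is a local system. It has the exchange property, as we can use the cotangent lifts of the maps $\tau$ from Lemma~\ref{lem:exch}.

It remains to recall why the compactly supported symplectomorphisms, which belong to $\Gamma$, are dense in $\Symp(\R^{2n})$. If $f\in\Symp(\R^{2n})$ fixes $0$, then the maps $x\mapsto f(tx)/t$ join $f$ to a linear symplectic map. Hence every symplectomorphism of $\R^{2n}$ is joined to the identity by a smooth symplectic isotopy. This isotopy is Hamiltonian. Cutting off the Hamiltonian, we obtain a compactly supported symplectomorphism that agrees with the given one on any prescribed ball. Now Theorem~\ref{thm:main} and Remark~\ref{rem:use} apply as before.
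\end{proof}

By Theorem~\ref{thm:main}(c), the dense embeddings constructed above come arbitrarily close to the original proper action on $\R^n$.

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Assume (a). Then $G$ is lim-free. A torsion-free subgroup $G_0$ of finite index in $G$ has a finite simplicial classifying space. Embed it in $\R^k$ with $k\ge5$, and let $\widetilde U$ be the universal cover of an open regular neighborhood. This is a contractible smooth manifold on which $G_0$ acts properly. By a theorem of Stallings \cite{Sta}, the product $X=\widetilde U\times\R$ is diffeomorphic to $\R^{k+1}$.

The $G_0$-equivariant maps $G\to X$ form a manifold $X'\cong X^{|G:G_0|}$, on which $G$ acts smoothly and properly. The diagonal action of $G$ on the Euclidean space $X'\times X'$ also preserves orientation. So (c) follows from Theorem~\ref{thm:euclid}. Clearly (c) implies (b).

Assume (b). Every non-trivial $f\in\Diff_+(\R^n)$ has infinitely many conjugates. Indeed, if $f(x)\ne x$, we can conjugate $f$ by diffeomorphisms that fix $x$ and move $f(x)$. A finite normal subgroup of $G$ is normalized by the closure of $G$, so it is trivial. If $G$ were virtually cyclic, then $\Diff_+(\R^n)$ would be an infinite virtually abelian group, and it would have a non-trivial finite conjugacy class. Thus (a) holds.
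\end{proof}

\subsection{The Loch Ness monster}
We use a variant of the models of $\LL$ from \cite{APV,KS}.

\begin{proof}[Proof of Theorem~\ref{thm:loch}]
Let $(t_j)_{j\ge1}$ be a sequence in which every element of $G$ occurs infinitely often. For each $j$, choose two disjoint closed discs $D_j^\pm$ in the annulus $\{j<|z|<j+1\}\subseteq\R^2$. Take one copy of the plane for each $h\in G$, and remove the interiors of all these discs. We call the result the \emph{sheet} $h$. For all $h$ and $j$, join $\partial D_j^+$ in the sheet $h$ to $\partial D_j^-$ in the sheet $ht_j$ by a \emph{tube of index $j$}, compatibly with the orientations. We obtain a connected oriented surface $Y$. Left multiplication on the labels defines a free, proper, orientation-preserving smooth action of $G$ on $Y$.

The tubes with $t_j=1$ show that $Y$ has infinite genus. Given $k\in\N$ and a finite set $E\subseteq G$, consider the parts $\{|z|\le k\}$ of the sheets $h\in E$, together with the tubes attached to these parts. Such compact sets exhaust $Y$. Each of them has connected complement, because the parts $\{|z|>k\}$ of any two sheets are joined by a tube of index greater than $k$. Hence $Y$ has one end. By the classification of non-compact surfaces \cite{Ric}, we may identify $Y$ with $\LL$. The standard exhaustion of $\LL$ by compact subsurfaces with one boundary component gives (M1).

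To verify (M2), let $Y_k$ be the $G$-invariant union of the parts $\{|z|\le k\}$ of all sheets and the tubes of index less than $k$. Any compact set lies in a compact connected set $K$ such that, for some $k$, we have $K\subseteq Y_k$ and $K$ contains a point $p$ of the circle $\{|z|=k\}$ in the sheet $1$. Given $g\ne1$, choose $j>k$ with $t_j=g$. The quotient $Y/G$ is a plane with one handle for each index. It contains a simple loop, based at the image of $p$ and otherwise disjoint from $Y_k/G$, that passes once through the $j$-th handle from $D_j^+$ to $D_j^-$ and through no other handle. Its lift $\beta$ starting at $p$ ends at $gp$. The set $\beta^\circ$ avoids $Y_k\supseteq GK$ and projects injectively to $Y/G$. Since the action is free, (M2) follows.

Next, the compactly supported diffeomorphisms are dense in $\Diff_+(\LL)$. Indeed, let $f\in\Diff_+(\LL)$, and let $D$ be a compact connected subsurface with one boundary component. Choose another such subsurface $D'$ whose interior contains $D\cup f(D)$. The complements of $D$ and $f(D)$ in $D'$ are connected and have the same genus and the same number of boundary components. By the classification of compact surfaces, $f|_D$ extends to a diffeomorphism supported in $D'$.

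By Lemma~\ref{lem:exch}, Theorem~\ref{thm:main} and Remark~\ref{rem:use}, there is a homomorphism $G\to\Diff_+(\LL)$ under which every non-trivial normal subgroup has dense image. The natural map $\Diff_+(\LL)\to\Map(\LL)$ is continuous and surjective. So the composition $G\to\Map(\LL)$ has the same property. In particular, both homomorphisms are injective.
\end{proof}

\section{Actions on infinite powers}\label{sec:powers}

In this section $Y=G\times\N$ is discrete, and $G$ acts by left multiplication on the first factor. Compact subsets of $Y$ are now finite.

In each local system below, the permutations of $Y$ act naturally on $M$, and those supported in a finite set $P$ act by elements of $\Gamma_P$. This implies the exchange property. Indeed, for $P\ne\emptyset$ let $F=\{h\mid hP\cap P\ne\emptyset\}$. For $g\notin F$ take $R=P\cup gP$, and let $\tau$ be induced by the involution that equals $g$ on $P$, equals $g^{-1}$ on $gP$, and fixes all other points of $Y$.

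\begin{proof}[Proof of Theorem~\ref{thm:powers}]
(a) Replacing $X$ with $X^\N$, we may assume that $X^I$ is homeomorphic to $X$ for every non-empty countable set $I$. We identify $X^\N$ with $X^Y$.

Let $M$ be the algebra of continuous complex functions on $X^Y$ that depend on finitely many coordinates. Let $|m|$ be the smallest set of coordinates on which $m$ depends. Let $\Gamma_P$ be the group $\Homeo(X^P)$, acting on the coordinates in $P$, and hence on $M$. Conditions (L1)--(L3) are immediate.

Let $\rho$ be given by Theorem~\ref{thm:main}. By part (a) of that theorem, each $\rho(h)$ is an isometric $*$-automorphism of $M$. By the Stone--Weierstrass theorem it extends to $C(X^Y)$, so it is induced by a unique homeomorphism. Convergence in $\Homeo(X^Y)$ is equivalent to pointwise norm convergence on $M$. In view of Remark~\ref{rem:use}, it remains to show that $\Gamma$ is dense in $\Homeo(X^Y)$.

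Let $f\in\Homeo(X^Y)$ and let $P\subseteq Y$ be finite. Choose $y\in Y\setminus P$ and put $P'=P\cup\{y\}$. There is a homeomorphism $\varphi\colon X^Y\to X^{P'}$ that preserves the coordinates in $P$. Let $f_P=\varphi f\varphi^{-1}\in\Gamma_{P'}$. For $x\in X^Y$, put $x'=\varphi^{-1}(x|_{P'})$. Then $x'$ agrees with $x$ on $P$, and $f_P(x)$ agrees with $f(x')$ on $P$. Since $f$ is uniformly continuous, $f_P$ converges to $f$ uniformly as $P$ exhausts $Y$.

(b) Let $M=F(Y)$ be the free group with basis $Y$, and let $|m|$ be the set of letters in the reduced word $m$. Let $\Gamma_P=\Aut(F(P))$, acting trivially on $Y\setminus P$. This is a local system, and each $\rho(h)$ is an automorphism by Theorem~\ref{thm:main}(a).

Given $f\in\Aut(F(Y))$ and a finite set $P$, choose a finite set $Q\supseteq P$ with $f(F(P))\leqslant F(Q)$. The subgroup $f(F(P))$ is a free factor of $F(Y)$. By the Kurosh subgroup theorem, it is also a free factor of $F(Q)$. Hence $f|_{F(P)}$ extends to an automorphism of $F(Q)$. Thus $\Gamma$ is dense in $\Aut(F(Y))$, and Remark~\ref{rem:use} applies.

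(c) Let $M$ be the algebraic tensor product of copies of the algebra of $2\times2$ complex matrices, indexed by $Y$. Then $\mathcal R$ is the von Neumann algebra generated by $M$ with respect to its trace. Let $|m|$ be the smallest finite set $P$ such that $m$ lies in the tensor product over $P$. This subalgebra is $M_P$, a full matrix algebra. Let $\Gamma_P$ consist of the conjugations by unitaries of $M_P$. These include the permutations of the tensor factors in $P$. Again we have a local system. By Theorem~\ref{thm:main}(a), each $\rho(h)$ is a trace-preserving $*$-automorphism of $M$, so it extends to $\mathcal R$.

Any two unital embeddings of a matrix algebra in a $\mathrm{II}_1$ factor are unitarily conjugate. So every automorphism of $\mathcal R$ agrees on a given $M_P$ with an inner one. The unitaries of $M$ are $\|\cdot\|_2$-dense in those of $\mathcal R$, by the Kaplansky density theorem. Hence $\Gamma$ is dense in $\Aut(\mathcal R)$, and Remark~\ref{rem:use} completes the proof.
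\end{proof}

\begin{rem}
The simplest local system over $Y$ is $M=Y$ with $\Gamma_P=\Sym(P)$. For this system and an acylindrically hyperbolic group with trivial finite radical, Theorem~\ref{thm:main} recovers the theorem of Hull and Osin \cite{HO}.
\end{rem}

\end{document}
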